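# The Lugannani–Rice expansion in every dimension, for tail probabilities and conditional expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand $\mathbb E[\bar X;\bar Y\ge a]$ for sample means, with $\bar Y\in\mathbb R^d$, in integer powers of $1/n$ over a fixed set of $2^d$ special functions. The expansion holds for every $d$ and to every order. Its error is relative to $\mathbb P(\bar Y\ge a)$ and is uniform as components of the saddlepoint vanish or change sign. The leading term uses only two derivatives of the cumulant generating function, and has relative error $O(n^{-1})$ and absolute error $O(n^{-3/2})$.

## 1. Introduction

Let $(X_i,Y_i)$ be independent copies of $(X,Y)\in\mathbb R\times\mathbb R^d$, and let $\bar X,\bar Y$ be the means of the first $n$. Inequalities between vectors are componentwise. Put
$$F_n^X(a)=\mathbb E[\bar X;\ \bar Y\ge a],\qquad F_n^1(a)=\mathbb P(\bar Y\ge a),$$
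$$K(\theta)=\log\mathbb Ee^{\theta\cdot Y},\qquad g(\theta)=e^{-K(\theta)}\,\mathbb E[Xe^{\theta\cdot Y}].$$

### Previous results

* For $d=1$, Lugannani and Rice [LR] expand $F^1_n$ to all orders. Kim and Kim [KK, Theorems 3.3 and 3.7] give second-order expansions of $\mathbb E[\bar X\mid\bar Y=a]$ and $\mathbb E[\bar X\mid\bar Y\ge a]$.
* For probabilities with $d\ge2$, Wang [W] treats $d=2$, and Kolassa [K] treats general $d$ under a positivity constraint. Kolassa and Li [KL] give a formula of Lugannani–Rice type for general $d$, with stated relative error $O(n^{-1})$. It uses third derivatives and an ordering of the coordinates. All three results stop at error $O(n^{-1})$.
* For conditional expectations with $d\ge2$, [KK, Theorem 4.1] treats $\bar Y=a$ with error $O(n^{-2})$. The tail theorem [KK, Theorem 4.3] approximates $F_n^X$ for $d=2$ and a strictly positive saddlepoint, with absolute error $O(n^{-1})$.
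* A different method integrates the Edgeworth expansion of a tilted law over the event; see Robinson, Höglund, Holst and Quine [RHHQ]. It reaches higher orders. However, it runs in powers of $n^{-1/2}$, brings in new Hermite integrals at each order, and needs a tilt chosen according to which constraints bind.

The error in [KK, Theorem 4.3] is not relative. Take $Y$ standard normal in $\mathbb R^2$, and let $X$ be $Y_1Y_2$ plus an independent standard normal. Then $g(\theta)=\theta_1\theta_2$. Every term of that theorem contains a value of $g$ on a coordinate axis, so the approximation is $0$. But $\mathbb E[\bar X\mid\bar Y]=\bar Y_1\bar Y_2$, so $\mathbb E[\bar X\mid\bar Y\ge a]\to a_1a_2$ for $a>0$. Formula (6) below is exact in this example.

### What is new

Theorem 1 extends the tail theorem of [KK] to every dimension, every order and every sign pattern of the saddlepoint, with relative error. It needs neither a density nor a moment generating function for $X$. If $Y$ has a bounded density, it also covers any mixture of equality and inequality conditions.

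To my knowledge, an all-orders expansion of Lugannani–Rice form is new for $d\ge2$, even when $X=1$. The main difficulty is that for $d\ge3$ the leading function cannot in general be a Gaussian orthant probability with analytic parameters (Proposition 3). We construct the functions that replace it. Throughout, $d$ is fixed and lattice laws are excluded.

Several ideas are borrowed. The recursion for the coefficients extends the method of Bleistein [Bl] and Temme [T]. A splitting into $2^d$ terms appears in [KL]. Our special functions deform the generalized error functions of [ABMP, N], and their differential system is analogous to the one for Gaussian orthants in [P, KT]. The form of the flat connection (8) comes from the theory of Frobenius manifolds [D]. We prove everything we need about it.

## 2. Results

We assume the following.

* **(A1)** The interior $\Theta$ of $\{K<\infty\}$ contains $0$, and $K$ is steep: $|\nabla K|\to\infty$ at every boundary point of $\Theta$.
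* **(A2)** $\limsup_{|t|\to\infty}|\mathbb Ee^{it\cdot Y}|<1$.
* **(A3)** $\mathbb E[|X|e^{\theta\cdot Y}]<\infty$ for $\theta\in\Theta$.

(A1) is the usual condition for saddlepoints to exist. (A2) holds if $Y$ has a density. (A3) holds if $X$ has all moments.

Let $\mathcal A$ be the interior of the convex hull of the support of $Y$. For $a\in\mathcal A$ and $S\subseteq[d]=\{1,\dots,d\}$, define the saddlepoint $\theta^S=\theta^S(a)$ by
$$\partial_jK(\theta^S)=a_j\quad(j\in S),\qquad\theta^S_j=0\quad(j\notin S).$$
Put
$$\mu^S=\nabla K(\theta^S),\qquad I_S=\theta^S\cdot a-K(\theta^S),\qquad b_S(n)=(2\pi n)^{-|S|/2}e^{-nI_S}.$$
These depend on $a$ only through $a_S$. Write $\eta=\theta^{[d]}$, $I=I_{[d]}$ and $\mu=\mathbb EY$. For $j\notin S$ define the signed root
$$v_{j|S}=\operatorname{sgn}(a_j-\mu_j^S)\sqrt{2(I_{S\cup j}-I_S)}.$$
Call $a$ *generic* if no signed root vanishes. Generic points form a dense open set. The *gap* of a pair $S\subseteq T$ is $k=|T\setminus S|$. "Analytic" means real-analytic.

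**The special functions.** Fix a generic $a$. We define numbers $C_{ST}$ and functions $H_{ST}$ of a real variable $n>0$ by induction on the gap. Put $H_{SS}=1$ and
$$H_{ST}(n)=\prod_{j\in T\setminus S}\Big(-\tfrac12\operatorname{sgn}v_{j|S}\Big)+\sum_{S\subsetneq U\subseteq T}C_{SU}\int_n^\infty\frac{b_U(s)}{b_S(s)}H_{UT}(s)\,ds.\tag{1}$$
Here **$C_{ST}$ is the number for which $n^{k/2}H_{ST}(n)$ extends to an entire function of $n$.** Finally put
$$\Psi_S=\sum_{T\supseteq S}2^{|T|-d}H_{ST},\qquad B_S=b_S\Psi_S.$$
These objects depend on the law of $Y$ only through the signed roots at $a$.

Write $\Delta_S=\prod_{j\in S}(-\partial/\partial a_j)$.

**Theorem 1.** *Assume (A1)–(A3).*

**(a)** *The recursion (1) has exactly one solution at each generic $a$. The functions $C_{ST}$ and $H_{ST}$ extend analytically to all $a\in\mathcal A$.*

**(b)** *There are analytic functions $c_S^{(r)}$ of $a_S$, for $r\ge0$, with the following property. Put*
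$$G^X_{n,m}(a)=\sum_{r<m}n^{-r}\sum_{S\subseteq[d]}c_S^{(r)}(a)\,B_S(n,a).$$
*For every $m\ge1$, as $n\to\infty$, uniformly on compact subsets of $\mathcal A$,*
$$F_n^X-G^X_{n,m}=O\big(n^{-m}\min\{F_n^1,\ n^{-1/2}\}\big),\tag{2}$$
$$\mathbb E[\bar X\mid\bar Y\ge a]=G^X_{n,m}/G^1_{n,m}+O(n^{-m}).\tag{3}$$

**(c)** *At generic $a$, put $\ell_{TT}=1$ and $\ell_{ST}=(I_T-I_S)^{-1}\sum_{S\subsetneq U\subseteq T}C_{SU}\ell_{UT}$. The leading coefficients solve the triangular system*
$$\sum_{S\subseteq T}c^{(0)}_S\ell_{ST}=\frac{g(\theta^T)}{\big(\prod_{j\in T}\theta_j^T\big)\sqrt{\det K''_{TT}(\theta^T)}},\qquad T\subseteq[d].\tag{4}$$
*The higher coefficients are given by the recursion (17).*

**(d)** *If $Y$ has a bounded density, then for every $S$, with the same uniformity, $\Delta_S(F^X_n-G^X_{n,m})=O(n^{-m}\Delta_SF_n^1)$ and*
$$\mathbb E[\bar X\mid\bar Y_S=a_S,\ \bar Y_{S^c}\ge a_{S^c}]=\Delta_SG^X_{n,m}/\Delta_SG^1_{n,m}+O(n^{-m}).$$

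Small gaps have closed forms. Let $\phi,\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. Put $w_j=v_{j|\emptyset}$.

**Proposition 2.**

*(i) If $T=S\cup j$, then $C_{ST}=v_{j|S}/2$ and $H_{ST}=\frac12-\Phi(\sqrt n\,v_{j|S})$.*

*(ii) If $T\setminus S=\{i,j\}$, then*
$$\rho_{ij|S}=\frac{v_{i|S}\,v_{j|S}-v_{i|S\cup j}\,v_{j|S\cup i}}{2(I_T-I_S)}$$
*extends to an analytic function with values in $(-1,1)$. Moreover $C_{ST}=0$ and*
$$H_{ST}=\tfrac14\,\mathbb E\big[\operatorname{sgn}(Z_i-\sqrt n\,v_{i|S})\operatorname{sgn}(Z_j-\sqrt n\,v_{j|S})\big],$$
*where $Z_i,Z_j$ are jointly standard normal with correlation $\rho_{ij|S}$.*

*(iii) With $\{i,j,l\}=\{1,2,3\}$ in each summand,*
$$C_{\emptyset,123}=\frac1{2\sqrt{2I_{123}}}\bigg[\sum_{j=1}^3\operatorname{sgn}(w_j)\arcsin\frac{\rho_{il|j}w_j^2+v_{i|j}v_{l|j}}{2\sqrt{I_{ij}I_{jl}}}-\frac\pi2\operatorname{sgn}(w_1w_2w_3)\bigg].\tag{5}$$

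For $d=1$, $G^1_{n,1}$ is the Lugannani–Rice formula. For $d=2$, write $v_1=v_{1|2}$, $v_2=v_{2|1}$ and $\rho=(w_1w_2-v_1v_2)/(2I)$. Then
$$\begin{aligned}G^X_{n,1}={}&g(0)\,\mathbb P(Z_1\ge\sqrt nw_1,\ Z_2\ge\sqrt nw_2)+\frac{c_1}{\sqrt n}\phi(\sqrt nw_1)\bar\Phi(\sqrt nv_2)\\&+\frac{c_2}{\sqrt n}\phi(\sqrt nw_2)\bar\Phi(\sqrt nv_1)+\frac{c_{12}}{2\pi n}e^{-nI},\end{aligned}\tag{6}$$
where $Z_1,Z_2$ have correlation $\rho$ and
$$c_j=\frac{g(\theta^j)}{\theta^j_j\sqrt{K''_{jj}(\theta^j)}}-\frac{g(0)}{w_j},\qquad c_{12}=\frac{g(\eta)}{\eta_1\eta_2\sqrt{\det K''(\eta)}}-\frac{c_1}{v_2}-\frac{c_2}{v_1}-\frac{g(0)\sqrt{1-\rho^2}}{v_1v_2}.$$
By Theorem 1, all the apparent singularities are removable.

In dimension three, a Gaussian leading term can fail even on the logarithmic scale.

**Proposition 3.** *Let $Y$ have density $\phi(y_1)\phi(y_2)\phi(y_3)(1+\sin y_1\sin y_2\sin y_3)$. On no ball around $0$ do there exist an analytic vector $u(a)$ and an analytic nonsingular correlation matrix $\Sigma(a)$ such that, for every $a$ in the ball,*
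$$\log\mathbb P(\bar Y\ge a)=\log\mathbb P\big(N(0,\Sigma(a))\ge\sqrt n\,u(a)\big)+o(n).$$

## 3. Convexity preliminaries

By (A2), $K''$ is positive definite. We use the following standard facts ([BN, Theorem 9.2], [R, Lemma 26.2 and Theorem 26.5]).

* $\nabla K:\Theta\to\mathcal A$ is an analytic diffeomorphism.
* The Legendre transform of $K$, which extends $I$, is steep and has compact level sets.
* Steepness passes to each marginal $Y_S$. For that marginal, $\mathcal A$ is replaced by its projection $\mathcal A_S$.

Hence $\theta^S$ is analytic, $\nabla I_S=\theta^S$, and the Hessian of $I_S$ in $a_S$ is $K''_{SS}(\theta^S)^{-1}$. Also $I_S(a)=\min\{I(y):y_S=a_S\}$, and the minimum is attained only at $\mu^S(a)$.

**Signed roots.** Let $S\subsetneq T$ have gap $k$, and put $J=I_T-I_S\ge0$. The zero set of $J$ in $\mathcal A_T$ is
$$\mathcal Z=\{a_j=\mu^S_j(a)\text{ for all }j\in T\setminus S\}.$$
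This is a graph over $\mathcal A_S$, so it is a connected closed submanifold of codimension $k$.

By Taylor's formula, $I_{S\cup j}-I_S$ is $(a_j-\mu_j^S)^2$ times a positive analytic function. So $v_{j|S}$ is analytic, and by convexity $\partial_jv_{j|S}>0$. Its sign is that of $\theta_j^{S\cup j}$.

Add the elements of $T\setminus S$ to $S$ one at a time, and let $x_1,\dots,x_k$ be the successive signed roots. Their Jacobian is triangular with positive diagonal. So $(a_S,x)$ are analytic local coordinates, and $J=|x|^2/2$.

**Faces.** Put
$$\mathcal O_S(a)=\{y\ge a:\ y_S=a_S\},\qquad I^*_S(a)=\min_{\mathcal O_S(a)}I.$$
The face contains $a\in\mathcal A$, so by steepness any minimizer lies in $\mathcal A$. It is therefore unique; call it $y^S(a)$. It equals $\mu^T(a)$, where $T$ is the set of active constraints.

The function $I_S^*$ is convex and finite on $\mathcal A$, hence continuous. Uniqueness then shows that $y^S$ is continuous. We have $I_U^*\ge I_S^*$ for $U\supseteq S$. Also, $I_S^*>I_S$ exactly when some $v_{j|S}>0$.

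Below, *exponentially small* means $O(e^{-\varepsilon n})$ for some $\varepsilon>0$, locally uniformly in $a$.

## 4. A flat triangular system

Matrices are indexed by subsets of $[d]$, and their $(S,T)$ entries vanish unless $S\subseteq T$. Let $\Lambda=\operatorname{diag}(|S|/2)$, and write $\mathrm d$ for the exterior derivative.

**Lemma 4.** *There is an analytic matrix $D(a)$ on $\mathcal A$, with $D_{ST}$ depending only on $a_T$, such that*
$$D_{SS}=I_S,\qquad D_{S,S\cup j}=v_{j|S},\qquad[C,\mathrm dD]=0,\qquad\mathrm dD\wedge\mathrm dD=0.$$
*Here $C=D+[\Lambda,D]$, that is, $C_{ST}=(1-k/2)D_{ST}$.*

In particular, $C,\partial_1D,\dots,\partial_dD$ commute. Section 5 identifies the off-diagonal entries of $C$ with the numbers in (1).

*Proof.* For any $D$, put $R=[C,\mathrm dD]$ and $Q=\mathrm dD\wedge\mathrm dD$. Direct expansion gives
$$\mathrm dR=2Q+[\Lambda,Q],\qquad R\wedge\mathrm dD+\mathrm dD\wedge R=[C,Q].$$
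The diagonal entries of $R$ and $Q$ vanish. Suppose the entries of $D$ of gap less than $k$ have been chosen so that those of $R$ and $Q$ vanish.

Fix $S\subsetneq T$ of gap $k$ and work on $\mathcal A_T$. Put $J=I_T-I_S$ and $p=k/2-1$. For any choice of $D_{ST}$, the two identities give
$$\mathrm dR_{ST}=(1-p)Q_{ST},\qquad\mathrm dJ\wedge R_{ST}=JQ_{ST}.$$
So it suffices to make $R_{ST}=0$. Let $\beta$ and $q$ be the values of $R_{ST}$ and $Q_{ST}$ for the choice $D_{ST}=0$. Then $\mathrm d\beta=(1-p)q$ and $\mathrm dJ\wedge\beta=Jq$. The equation $R_{ST}=0$ reads
$$J\,\mathrm dD_{ST}+pD_{ST}\,\mathrm dJ=\beta.\tag{7}$$

*Gap 1.* Here $\beta=0$ and $J=v_{j|S}^2/2$, so $v_{j|S}$ solves (7).

*Gap 2.* Say $T\setminus S=\{1,2\}$. Put $f_1=v_{1|S}+iv_{2|S\cup1}$ and $f_2=v_{2|S}+iv_{1|S\cup2}$. Then $f_1\bar f_1=f_2\bar f_2=2J$. Off $\mathcal Z$,
$$\beta=\tfrac12\operatorname{Im}(\bar f_1\,\mathrm df_1+\bar f_2\,\mathrm df_2)=J\,\mathrm d\arg(f_2/\bar f_1).$$

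Consider the ring of convergent complex power series at a point of $\mathcal Z$. In this ring $\bar f_1$ is a coordinate, hence prime. So it divides $f_2$ or $\bar f_2$.

As maps $(a_1,a_2)\to\mathbb C$, the function $f_1$ has positive Jacobian and $f_2$ has negative Jacobian. If $\bar f_2=\zeta\bar f_1$, the two Jacobians at the point would differ by the factor $|\zeta|^2$, which is impossible.

Thus $f_2/\bar f_1$ is analytic everywhere and has modulus one. Since $\mathcal A_T$ is convex, $f_2=e^{i\psi}\bar f_1$ with $\psi$ analytic. Take $D_{ST}=\psi$.

*Gap $k\ge3$.* Now $p>0$. Off $\mathcal Z$, equation (7) says $\mathrm d(J^pD_{ST})=J^{p-1}\beta$. The right side is closed, by the two relations between $\beta$ and $q$.

We first solve (7) near a point of $\mathcal Z$, in the coordinates $(a_S,x)$. We use a division fact: if $x_1f=Jf'$ with $f,f'$ analytic, then $J$ divides $f$. Indeed, $f'$ vanishes on $x_1=0$, so $x_1$ divides $f'$.

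Let $E=\sum x_i\partial_{x_i}$. Contracting $\mathrm dJ\wedge\beta=Jq$ with $E$ gives
$$\beta(E)\,\mathrm dJ=J(2\beta-\iota_Eq).$$
Apply the division fact to the $\mathrm dx_1$ component. It gives $\beta(E)=2Ju$ with $u$ analytic. Then $\beta=u\,\mathrm dJ+\frac12\iota_Eq$, which vanishes at $x=0$.

Next apply the division fact to the $\mathrm dx_1\wedge\mathrm da_j$ components of $\mathrm dJ\wedge\beta=Jq$, for $j\in S$. It shows that $J$ divides the $\mathrm da_j$ coefficients of $\beta$. So the pullback of $\beta$ under the dilation $x\mapsto sx$ is $O(s^2)$ as $s\to0$.

Define the analytic function
$$D^{\rm loc}(a_S,x)=2\int_0^1s^{k-3}u(a_S,sx)\,ds.$$
It satisfies $ED^{\rm loc}+2pD^{\rm loc}=2u$. Hence the closed form $\omega=J^{p-1}\beta-\mathrm d(J^pD^{\rm loc})$ has $\omega(E)=0$. By Cartan's formula, $\omega$ is invariant under dilations. Its pullback is also $O(s^{2p})$, so $\omega=0$. Thus $D^{\rm loc}$ solves (7) locally.

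Since $\mathcal Z$ has codimension at least three, $\mathcal A_T\setminus\mathcal Z$ is simply connected. So $J^{p-1}\beta$ has a primitive $f$ there. Near each point of $\mathcal Z$, the function $f-J^pD^{\rm loc}$ is a constant, namely the limit of $f$ at $\mathcal Z$. These constants agree because $\mathcal Z$ is connected. Subtract this constant from $f$ and take $D_{ST}=J^{-p}f$. ∎

## 5. The special functions

On $(0,\infty)\times\mathcal A$ put
$$\Gamma=n\,\mathrm dD+(C+\Lambda/n)\,\mathrm dn.\tag{8}$$
Then $\mathrm d\Gamma+\Gamma\wedge\Gamma=n^2Q-nR\wedge\mathrm dn=0$.

Let $b=\operatorname{diag}(b_S)$ and $\Omega=b^{-1}\Gamma b+b^{-1}\mathrm db$. This gauge transform also satisfies $\mathrm d\Omega+\Omega\wedge\Omega=0$. Its diagonal vanishes, and
$$\Omega_{SU}=\frac{b_U}{b_S}\,(n\,\mathrm dD_{SU}+C_{SU}\,\mathrm dn)\qquad(S\subsetneq U).$$
In particular, $\Omega_{S,S\cup j}=\mathrm d\Phi(\sqrt n\,v_{j|S})$.

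**Lemma 5.** *There are analytic functions $H_{ST}(n,a_T)$ with $H_{SS}=1$ and $\mathrm dH=-\Omega H$ that satisfy (1) at generic points. They are bounded for $n\ge1$, locally uniformly in $a$. Where all $v_{j|S}$ with $j\in T\setminus S$ are nonzero, $H_{ST}$ differs from the product in (1) by an exponentially small amount.*

*Proof.* We use induction on the gap. The form $(\Omega H)_{ST}$ involves only entries already constructed. Its differential is $((\mathrm d\Omega+\Omega\wedge\Omega)H)_{ST}=0$. So $H_{ST}$ exists and is determined up to an additive constant.

To fix the constant, compare $H_{ST}$ with
$$\Pi=\prod_{i\in T\setminus S}\big(\tfrac12-\Phi(\sqrt n\,v_{i|S})\big).$$
Consider a point where at most one of these roots vanishes. We claim that $\mathrm d(H_{ST}-\Pi)$ is exponentially small near it. This is clear if none vanishes.

Suppose only $v_{j|S}$ vanishes. Then $\Omega_{SU}$ is exponentially small for $S\subsetneq U\subseteq T$ with $U\ne S\cup j$. Up to exponentially small terms,
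$$\mathrm d(H_{ST}-\Pi)=-\Big[H_{S\cup j,T}-\prod_{i\ne j}\big(\tfrac12-\Phi(\sqrt n\,v_{i|S})\big)\Big]\,\mathrm d\Phi(\sqrt n\,v_{j|S}).$$
At the point, $\mu^{S\cup j}=\mu^S$. So $v_{i|S\cup j}$ and $v_{i|S}$ have the same nonzero sign nearby. The bracket is exponentially small by induction, which proves the claim.

On the set of such points, $H_{ST}-\Pi$ therefore converges exponentially fast to a locally constant function. This set is connected, since its complement is a finite union of submanifolds of codimension two. Choose the additive constant to make the limit zero. Integrating the $\mathrm dn$ component then gives (1).

Finally, $C$ vanishes in gap two. So by induction, for $n\ge1$,
$$|\partial_nH_{ST}|=O\Big(n^{-3/2}+\sum_j|v_{j|S}|\,n^{-1/2}e^{-nv_{j|S}^2/2}\Big).$$
The integral of the right side over $[1,\infty)$ is bounded. ∎

Define $\Psi_S$ and $B_S$ from these functions as in Section 2. The column vector $B=(B_S)$ satisfies
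$$-\partial_jB=n(\partial_jD)B,\qquad B_{[d]}=b_{[d]}.\tag{9}$$

**Lemma 6.** *For each $\varepsilon>0$, $B_S=O(e^{-n(I_S^*-\varepsilon)})$ for $n\ge1$, locally uniformly in $a$.*

*Proof.* We use downward induction on $S$. By continuity it suffices to bound $B_S$ at generic points. Where $I_S^*-I_S\le\varepsilon$, the boundedness of $\Psi_S$ is enough.

Elsewhere some $v_{j|S}$ is positive. Summing (1) over $T$ gives
$$\Psi_S(n)=\prod_{j\notin S}\mathbf 1\{v_{j|S}<0\}+\sum_{U\supsetneq S}C_{SU}\int_n^\infty\frac{B_U(s)}{b_S(s)}\,ds.$$
The product is zero. By induction, and since $I_U^*\ge I_S^*$, each integrand is $O(e^{-s(I_S^*-I_S-\varepsilon/2)})$. The rate here is at least $\varepsilon/2$, so integration gives the bound. ∎

**Differentiation.** Call a row vector $c=(c_S)$ *adapted* if each $c_S$ is a polynomial in $1/n$ whose coefficients are analytic functions of $a_S$ alone. By (9),
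$$-\partial_j(cB)=n(L_jc)B,\qquad L_jc=c\,\partial_jD-n^{-1}\partial_jc.\tag{10}$$
The vector $L_jc$ is adapted. Its $U$ entry vanishes unless $j\in U$. Hence, *if $c$ is supported on supersets of $S$, then $L_jc$ is supported on supersets of $S\cup j$.*

Let $e_S$ be the coordinate row vectors, and put $P_T=\prod_{j\in T}\partial_jD$. The same support argument gives $e_SP_{S^c}=\alpha_Se_{[d]}$ for an analytic function $\alpha_S$. Since $b_S$ does not depend on $a_{S^c}$, (10) yields
$$\Delta_{S^c}\Psi_S=(n/2\pi)^{|S^c|/2}e^{-n(I-I_S)}\big(\alpha_S+O(1/n)\big).\tag{11}$$

Fix $a_S$, and integrate (11) in the other variables over a small cube centred at $\mu^S(a)$. The left side becomes an alternating sum over the vertices. By Lemma 5, the lowest vertex contributes $1+o(1)$ and the others contribute $o(1)$. Laplace's method on the right side gives
$$\alpha_S(\mu^S)=\sqrt{\det I''_{S^cS^c}(\mu^S)}=\sqrt{\frac{\det K''_{SS}(\theta^S)}{\det K''(\theta^S)}}>0.\tag{12}$$

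**Proof of Theorem 1(a).** We first find the limit of $H_{ST}(n,\mu)$ as $n\to\infty$. Take $a_S=\mu_S$ and integrate (11) over a small cube whose lowest vertex is $\mu$. By Lemma 6, the other vertices contribute $o(1)$. Laplace's method and (12) give
$$\Psi_S(n,\mu)\to\mathbb P(Z_{S^c}\ge0),$$
where $Z$ has the law $N(0,K''(0))$ conditioned on $Z_S=0$.

The same argument applies to each marginal $Y_T$, and gives
$$\sum_{S\subseteq U\subseteq T}2^{|U|-|T|}H_{SU}(n,\mu)\to\mathbb P(Z_{T\setminus S}\ge0).$$
Solving this triangular system, we get $H_{ST}(n,\mu)\to\mathbb E\prod_{j\in T\setminus S}\frac12\operatorname{sgn}Z_j$. This limit is zero when the gap $k$ is odd.

At $a=\mu$, every $I_S$ vanishes, and so does every entry of $C$ of gap one or two. Hence
$$\partial_nH_{ST}(n,\mu)=-\sum_{|U\setminus S|\ge3}C_{SU}(2\pi n)^{-|U\setminus S|/2}H_{UT}(n,\mu).$$
By induction and the limit just found, $H_{ST}(n,\mu)$ is a linear combination of the powers $n^{-l/2}$ with $0\le l\le k$ and $l\equiv k\pmod2$. So $n^{k/2}H_{ST}(n,\mu)$ is a polynomial.

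For general $a$, put $\widetilde H_{ST}=n^{k/2}H_{ST}$. Then
$$\partial_j\widetilde H_{ST}=-n\sum_{S\subsetneq U\subseteq T}(2\pi)^{-|U\setminus S|/2}e^{-n(I_U-I_S)}(\partial_jD_{SU})\widetilde H_{UT}.$$
Integrate along the segment from $\mu$ to $a$. By induction, $\widetilde H_{ST}$ is entire in $n$ and jointly continuous on $\mathbb C\times\mathcal A$. So our $C$ and $H$ solve the recursion of Section 2.

For uniqueness, changing $C_{ST}$ in (1) adds a multiple of $\int_n^\infty s^{-k/2}e^{-sJ}ds$, where $J>0$. For odd $k$, the expansion of this integral at $n=0$ has the nonzero constant term $\Gamma(1-k/2)J^{k/2-1}$, with $\Gamma$ here the gamma function. For even $k$, it has a nonzero $\log n$ term. In neither case is its product with $n^{k/2}$ entire. ∎

## 6. Reduction to a Laplace integral

This step uses classical tilting and smoothing. Fix a compact set $\mathcal K\subset\mathcal A$. Take $\chi\in C_c^\infty(\mathcal A)$ with $0\le\chi\le1$ and $\chi=1$ near every set $y^S(\mathcal K)$. Put
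$$\mathcal I_S[f](a)=(n/2\pi)^{d/2}\int_{\mathcal O_S(a)}\chi fe^{-nI}\,dy_{S^c}.$$
Integrating over a cube of side $1/n$ at $y^S(a)$ gives, uniformly on $\mathcal K$,
$$e^{-nI_S^*}=O\big(n^{d/2}\mathcal I_S[1]\big).\tag{13}$$

**Lemma 7.** *There are analytic functions $h_r$ on $\mathcal A$, with $h_0=g(\eta)/\sqrt{\det K''(\eta)}$, such that for every $m\ge1$, uniformly on $\mathcal K$,*
$$\Delta_SF_n^X=\mathcal I_S\Big[\sum_{r<m}n^{-r}h_r\Big]+O\big(n^{-m}\mathcal I_S[1]\big).\tag{14}$$
*This holds for $S=\emptyset$. If $Y$ has a bounded density, it holds for every $S$.*

*Proof.* By exchangeability we may replace $\bar X$ by $X_1$. Put $M(z)=\mathbb Ee^{z\cdot Y}$ and $\varphi_\theta(t)=M(\theta+it)/M(\theta)$. Let $\mathbb E_\theta$ denote expectation under the tilted law.

With $Y'$ an independent copy of $Y$, and $\theta$ in a compact subset of $\Theta$,
$$1-|\varphi_\theta(t)|^2=\mathbb E_\theta[1-\cos t\cdot(Y-Y')]\ge\kappa_L\big(1-|\varphi_0(t)|^2-4\,\mathbb P(|Y|>L)\big)$$
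for every $L$ and some $\kappa_L>0$. By (A2), $\sup_{|t|\ge\delta}|\varphi_0|<1$ for every $\delta>0$. Taking $L$ large gives the same bound for $\varphi_\theta$, uniformly in $\theta$.

*A smoothed density.* Put $N=m+d$ and $W=\bar Y+n^{-N}\xi$, where $\xi$ is independent and has a smooth density supported in $[-1,1]^d$. For any $\theta\in\Theta$, the signed measure $\mathbb E[X_1;W\in dy]$ has density
$$f_n(y)=\Big(\frac n{2\pi}\Big)^d\int\mathbb E[Xe^{z\cdot Y}]\,M(z)^{n-1}\,\mathbb E\big[e^{n^{1-N}z\cdot\xi}\big]\,e^{-nz\cdot y}\,dt,\qquad z=\theta+it.\tag{15}$$
Take $y$ in a compact subset of $\mathcal A$, and $\theta=\eta(y)$. The factor involving $\xi$ has $L^1$ norm $O(n^{Nd})$. So the region $|t|\ge\delta$ contributes $e^{-nI(y)}$ times an exponentially small factor.

On $|t|\le\delta$, with $\delta$ small, the integrand is $g(z)e^{n(K(z)-z\cdot y)}(1+O(n^{-m}))$. There $\operatorname{Re}K(z)\le K(\theta)-\kappa|t|^2$ for some $\kappa>0$. Rescale $t$ by $\sqrt n$ and expand by Taylor's formula. The odd terms integrate to zero, and we obtain, locally uniformly,
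$$f_n=(n/2\pi)^{d/2}e^{-nI}\Big(\sum_{r<m}n^{-r}h_r+O(n^{-m})\Big).\tag{16}$$
Here $h_r$ is the coefficient of $\epsilon^{2r}$ in the formal series
$$\frac1{\sqrt{\det K''(\eta)}}\,\mathbb E\bigg[g(\eta+i\epsilon Z)\exp\sum_{l\ge3}\frac{\epsilon^{l-2}}{l!}K^{(l)}(\eta)[iZ,\dots,iZ]\bigg],\qquad Z\sim N(0,K''(\eta)^{-1}).$$
The same argument applies with $|X|$ in place of $X$.

*Localization.* Put $y^*=y^\emptyset(a)$ and $\theta^*=\nabla I(y^*)$. Optimality gives $\theta^*\ge0$ and $I_\emptyset^*=\theta^*\cdot a-K(\theta^*)$. Both $\{\bar Y\ge a\}$ and $\{W\ge a\}$ lie in the event $V=\{W\ge a-n^{-N}\mathbf 1\}$. Tilting by $\theta^*$ gives
$$\mathbb E\big[|X_1|;\ V,\ |W-y^*|>\delta\big]=O(e^{-nI_\emptyset^*})\,\mathbb E_{\theta^*}\big[|X_1|;\ |\bar Y-y^*|>\delta/2\big].$$
Since $\mathbb E_{\theta^*}Y=y^*$, the last expectation is exponentially small by Chernoff's bound and (A3).

*Removing the smoothing.* If exactly one of $\bar Y\ge a$ and $W\ge a$ holds, then $V$ holds and $|W_j-a_j|\le n^{-N}$ for some $j$. Inside the $\delta$-ball around $y^*$, these values of $W$ form a set of volume $O(n^{-N})$, on which $I\ge I_\emptyset^*-O(n^{-N})$. By (16) for $|X|$ and by (13), their contribution is $O(n^{-m}\mathcal I_\emptyset[1])$.

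Now integrate (16) over the part of the orthant inside the ball. On the rest of the orthant, $I\ge I_\emptyset^*+\varepsilon$ by strict convexity. This proves (14) for $S=\emptyset$.

*Bounded density.* For $\theta$ in a compact subset of $\Theta$, choose $\lambda\in(1,2]$ so that $M(\lambda\theta)$ stays bounded. The tilted densities are then bounded in $L^\lambda$. By the Hausdorff–Young inequality, $\varphi_\theta$ is bounded in $L^{\lambda/(\lambda-1)}$. So for large $n$, (15) and (16) hold with $\xi=0$. Moreover $f_n$ is continuous, and
$$f_n(y)=O\big(n^de^{n(K(\theta)-\theta\cdot y)}\big)\qquad\text{for all }y\in\mathbb R^d.$$
In particular $f_n$ decays exponentially, and $\Delta_SF_n^X=\int_{\mathcal O_S(a)}f_n$.

Put $y^*=y^S(a)$ and take $\theta=\nabla I(y^*)+s(y-y^*)/|y-y^*|$. On the face,
$$K(\theta)-\theta\cdot y\le-I_S^*+O(s^2)-s|y-y^*|.$$
For small fixed $s$, the region $|y-y^*|>\delta$ is therefore negligible. Integrating (16) over the rest gives (14). ∎

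## 7. Proof of Theorem 1(b)–(d)

We choose the coefficients so that $\Delta_{[d]}G^X_{n,m}$ matches (16), and then integrate back.

By (10), for adapted $c$,
$$\Delta_{[d]}(cB)=(n/2\pi)^{d/2}e^{-nI}\sum_{l=0}^dn^{-l}\mathcal L_lc.$$
Here the differential operators $\mathcal L_l$ are defined by expanding $(L_1\cdots L_dc)_{[d]}$ in powers of $1/n$. The matrices $\partial_jD$ commute, and $e_{[d]}\partial_jD=\eta_je_{[d]}$. Therefore
$$\mathcal L_0c=\sum_Sc_SA_S,\qquad A_S=(P_{[d]})_{S,[d]}=\alpha_S\prod_{j\in S}\eta_j.$$

**Lemma 8.** *For every analytic $h$ on $\mathcal A$, there are unique analytic functions $c_S(a_S)$ with $\mathcal L_0c=h$.*

*Proof.* Let $\mathcal M_T=\{a:\eta_j=0\text{ for }j\notin T\}=\mu^T(\mathcal A)$. Both $a_T$ and $\eta_T$ are global analytic coordinates on $\mathcal M_T$. On this manifold, $A_S=0$ unless $S\subseteq T$.

Suppose the $c_S$ with $S\subsetneq T$ have been chosen so that the equation holds on each such $\mathcal M_S$. On $\mathcal M_T$, the function $h-\sum_{S\subsetneq T}c_SA_S$ then vanishes wherever $\eta_j=0$ for some $j\in T$. So it is analytically divisible by $\prod_{j\in T}\eta_j$. By (12), it is divisible by $A_T$. The quotient is the only possible $c_T$. The case $T=[d]$ finishes the proof. ∎

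Define the coefficients of Theorem 1 recursively by
$$\mathcal L_0c^{(r)}=h_r-\sum_{l=1}^{\min(r,d)}\mathcal L_lc^{(r-l)}.\tag{17}$$
Then $G=G^X_{n,m}$ satisfies, locally uniformly,
$$\Delta_{[d]}G=(n/2\pi)^{d/2}e^{-nI}\Big(\sum_{r<m}n^{-r}h_r+O(n^{-m})\Big).\tag{18}$$
The orthant may leave $\mathcal A$, where $G$ is not defined. So we integrate one face at a time.

**Lemma 9.** *If $\chi=1$ on a sufficiently large compact subset of $\mathcal A$, there is $\varepsilon>0$ such that for every $S$, uniformly on $\mathcal K$,*
$$\mathcal E_S(a):=\Delta_SG(a)-\int_{\mathcal O_S(a)}\chi\,\Delta_{[d]}G\,dy_{S^c}=O\big(e^{-n(I_S^*(a)+\varepsilon)}\big).$$

*Proof.* Put $\mathcal K_0=\mathcal K$. Given $\mathcal K_l$ with $l<d$, choose $\delta_l>0$ so that the point
$$a'=y^S(a)+\delta_l\mathbf 1_{S^c}$$
lies in $\mathcal A$ for all $a\in\mathcal K_l$ and $|S|=l$. Let $\mathcal K_{l+1}$ be the convex hull of $\mathcal K_l$ and these points. It is a compact subset of $\mathcal A$. Require $\chi=1$ on $\mathcal K_d$.

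We prove the bound on $\mathcal K_{|S|}$ by downward induction. It holds for $S=[d]$, because $\mathcal E_{[d]}=0$ on $\mathcal K_d$.

Let $|S|=l<d$ and $a\in\mathcal K_l$. The face $\mathcal O_S(a')$ lies in $\mathcal O_S(a)$ and omits the minimizer $y^S(a)$. So $I_S^*(a')-I_S^*(a)$ is positive, and by compactness it is bounded away from zero.

By (10), $\Delta_SG$ is a combination of the $B_U$ with $U\supseteq S$, with coefficients $O(n^d)$. Lemma 6 therefore gives $\Delta_SG(a')=O(e^{-n(I_S^*(a)+\varepsilon)})$ for some $\varepsilon>0$. By (18), the integral in $\mathcal E_S(a')$ obeys the same bound. Hence so does $\mathcal E_S(a')$.

On the segment from $a$ to $a'$, only the coordinates $j\notin S$ move, and $-\partial_j\mathcal E_S=\mathcal E_{S\cup j}$. Every point $y$ of the segment lies in $\mathcal K_{l+1}\cap\mathcal O_S(a)$, so $I^*_{S\cup j}(y)\ge I_S^*(a)$. The induction hypothesis now bounds $\mathcal E_S(a)-\mathcal E_S(a')$. ∎

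**Proof of (b) and (d).** Take $S=\emptyset$, or any $S$ if $Y$ has a bounded density. Lemmas 7 and 9, with (13) and (18), give
$$\Delta_S(F_n^X-G^X_{n,m})=O\big(n^{-m}\mathcal I_S[1]\big).$$
For $X=1$ we have $h_0>0$. So Lemma 7 gives $\Delta_SF_n^1\asymp\mathcal I_S[1]$ and $\Delta_SF_n^X=O(\Delta_SF_n^1)$. This proves the relative error bounds. The conditional expectations equal $\Delta_SF_n^X/\Delta_SF_n^1$, so (3) and (d) follow by division.

It remains to prove the absolute bound in (2). Fix $a\in\mathcal A$ with $a_j<\mu_j$ for all $j$. At this point $F_n^X-\mathbb EX$, $B_\emptyset-1$ and all $B_S$ with $S\ne\emptyset$ are exponentially small. The relative bound then forces the constants $c_\emptyset^{(r)}$ to vanish for $r\ge1$.

By Lemma 5, $B_S=O(n^{-1/2})$ locally uniformly for $S\neq\emptyset$. Hence $G^X_{n,m+1}-G^X_{n,m}=O(n^{-m-1/2})$. Since $F_n^X-G^X_{n,m+1}=O(n^{-m-1})$, the absolute bound follows. ∎

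**Proof of (c).** The entry $(P_T)_{SU}$ vanishes unless $U\supseteq T$. So the $(S,T)$ entry of $CP_T=P_TC$ reads
$$\sum_UC_{SU}(P_T)_{UT}=I_T(P_T)_{ST}.$$
Since $(P_T)_{TT}=\prod_{j\in T}\theta^T_j$, it follows that $(P_T)_{ST}=\ell_{ST}\prod_{j\in T}\theta_j^T$.

Next, $P_{[d]}=P_TP_{T^c}$ gives
$$A_S=\sum_{U\supseteq T}(P_T)_{SU}\,\alpha_U\prod_{j\in U\setminus T}\eta_j.$$
At the point $\mu^T(a)$ only the term $U=T$ survives. That point has the same $T$-coordinates as $a$. Evaluating $\mathcal L_0c^{(0)}=h_0$ there and using (12) gives (4). ∎

## 8. Closed forms and the Gaussian obstruction

**Proof of Proposition 2.** Part (i) follows from Lemmas 4 and 5.

(ii) Say $T\setminus S=\{1,2\}$. In this part write $w_j=v_{j|S}$, $v_1=v_{1|S\cup2}$ and $v_2=v_{2|S\cup1}$. The relation $f_2=e^{i\psi}\bar f_1$ from Lemma 4 gives $\rho_{12|S}=\cos\psi$ and
$$w_2=w_1\cos\psi+v_2\sin\psi,\qquad w_1=w_2\cos\psi+v_1\sin\psi.\tag{19}$$
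We claim that $\sin\psi>0$. On $\mathcal Z$, differentiating (19) gives $\partial_2w_2=\sin\psi\,\partial_2v_2$, so the claim holds there.

Suppose $\sin\psi=0$ at a point off $\mathcal Z$. Then $|w_1|=|w_2|$, $|v_1|=|v_2|$ and $w_1v_1=-w_2v_2$. The $v_j$ are nonzero, since otherwise $\partial_1J=\partial_2J=0$ and the point would lie on $\mathcal Z$.

By symmetry, assume $w_1v_1\le0$, and put $y=\mu^{S\cup2}(a)$. Then $a_1$ lies between $\mu_1^S$ and $y_1$, and $a_1\ne y_1$. Hence
$$w_1(a)^2<w_1(y)^2\le2J(y)=w_2(a)^2,$$
a contradiction. The claim follows by connectedness.

Now $\sin\psi=\sqrt{1-\rho_{12|S}^2}$. By (19), the Gaussian expression in (ii) has $n$-derivative
$$-\frac{w_1}{2\sqrt n}\phi(\sqrt nw_1)\big(\tfrac12-\Phi(\sqrt nv_2)\big)-\frac{w_2}{2\sqrt n}\phi(\sqrt nw_2)\big(\tfrac12-\Phi(\sqrt nv_1)\big).$$
This is the derivative of (1), because $C_{ST}=0$ by Lemma 4. The limits at infinity also agree, which proves (ii).

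For $d=2$ we get $\ell_{\emptyset,j}=1/w_j$, $\ell_{1,12}=1/v_2$, $\ell_{2,12}=1/v_1$ and $\ell_{\emptyset,12}=\sin\psi/(v_1v_2)$. Substituting in (4) gives (6).

(iii) The expansion of $H_{\emptyset,123}$ in powers of $\sqrt n$ has no constant term. In (1), the product contributes $-\frac18\operatorname{sgn}(w_1w_2w_3)$ to that term. The set $U=\{1,2,3\}$ contributes $-C_{\emptyset,123}\sqrt{2I_{123}}/(2\pi)$. The set $U=\{j\}$ contributes
$$w_j\int_0^\infty\phi(tw_j)H_{j,123}(t^2)\,dt=\frac{\operatorname{sgn}w_j}8\,\mathbb E\big[\operatorname{sgn}(Z_i-\tau v_{i|j})\operatorname{sgn}(Z_l-\tau v_{l|j})\big],$$
where $\tau\sim N(0,w_j^{-2})$ is independent of $Z$. By Sheppard's formula, the expectation is $2/\pi$ times the arcsine of the correlation. This gives (5). ∎

**Proof of Proposition 3.** For this law,
$$K(\theta)=|\theta|^2/2+\log\big(1+e^{-3/2}\sin\theta_1\sin\theta_2\sin\theta_3\big).$$
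So $I_S=|a_S|^2/2$ for $|S|\le2$, while $I=|a|^2/2-e^{-3/2}a_1a_2a_3+O(|a|^4)$.

By Lemma 7, the exponential rate of $\mathbb P(\bar Y\ge a)$ is $I_\emptyset^*$. For small $\delta>0$, this rate equals $I_S$ on a neighbourhood of $\delta(\mathbf 1_S-\mathbf 1_{S^c})$. At each point, the Gaussian rate is one of the eight analytic functions $q_U=\frac12u_U^\top\Sigma_{UU}^{-1}u_U$.

Suppose the two rates agree. By analyticity, each $I_S$ is identically equal to some $q_U$. The eight functions $I_S$ are distinct, so this matching is a bijection.

We have $q_U\le q_{U'}$ for $U\subseteq U'$. Also, $I_S\le I_{S'}$ near $0$ forces $S\subseteq S'$. So the bijection preserves inclusion, and is induced by a permutation of the coordinates. After relabelling, $q_S=I_S$ for all $S$.

Thus $u_j=\pm a_j$. The identity $q_{ij}=q_i+q_j$ becomes
$$\Sigma_{ij}\big[\Sigma_{ij}(a_i^2+a_j^2)-2u_iu_j\big]=0.$$
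The bracket cannot vanish identically, because $a_ia_j/(a_i^2+a_j^2)$ is discontinuous at $0$. Hence $\Sigma$ is the identity matrix, and $I=q_{123}=|a|^2/2$. This contradicts the expansion of $I$. ∎
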